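\documentclass{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gs}{\mathfrak S}
\newcommand{\gm}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ok}{\mathcal O_K}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\wh}{\widehat}
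\newcommand{\lto}{\rightsquigarrow}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A converse to integral filtered Sen theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Breuil--Kisin modules of crystalline and semi-stable lattices over an arbitrary $p$-adic field $K$. We prove that the $(n+1)$-th step of the integral Hodge filtration is saturated up to the factor $a^nn!$, where $a$ generates the (logarithmic) different, and that this is optimal. For weights in a given range $[0,h]$, we classify the torsion in all graded pieces simultaneously. Up to split summands, we also classify the conjugate filtrations, the shapes of Frobenius and, when $K$ is unramified, the Hodge filtrations themselves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Breuil--Kisin module of a semi-stable lattice puts an integral structure on the Hodge filtration. The steps of this filtration need not be saturated, and this is exactly what prevents one from diagonalizing the Frobenius matrix by row and column operations. For crystalline lattices over an unramified field, Gao and Liu \cite[Theorem 1.11]{GL} bounded the torsion in the graded pieces by means of a Sen operator on the conjugate filtration.

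Here we bound the failure of saturation itself, and then ask which filtrations actually occur. The base field is arbitrary, semi-stable lattices are allowed, and there is no restriction on $p$ or on the size of the weights.

\begin{notation}\label{nota:intro}
\leavevmode
\begin{enumerate}
\item Let $k$ be a perfect field of characteristic $p$, $W=W(k)$ and $\gs=W[[u]]$. Let $K/W[1/p]$ be totally ramified of degree $e$, with uniformizer $\pi$. Let $E$ be the minimal polynomial of $\pi$, scaled by a unit so that $E(0)=p$. For $\star\in\{\emptyset,\log\}$ put
\[
\partial=\begin{cases} d/du,&\star=\emptyset,\\ u\,d/du,&\star=\log,\end{cases}
\qquad a=(\partial E)(\pi).
\]
So $a$ is a unit exactly when $e=1$ and $\star=\emptyset$.

\item A \emph{pair of height $\le h$} consists of finite free $\gs$-modules $(L^*,L)$ with $E^hL\subset L^*\subset L$. Put $\Fil^nL^*=L^*\cap E^nL$. Its image in $L_\dR=L^*/EL^*$ is the Hodge filtration $\Fil^nL_\dR$. The image of $E^{-n}\Fil^nL^*$ in $L_\HT=L/EL$ is the conjugate filtration $\Fil_nL_\HT$. One has $\gr^nL_\dR\simeq\gr_nL_\HT$ by \cite[Lemma 2.4]{GL}.

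\item A pair is \emph{split} if it is a direct sum of pairs $(E^r\gs,\gs)$; these $r$ are its weights. A filtered $\ok$-module is \emph{split} if its graded pieces are torsion-free.

\item Let $\Rep^{\star,[0,h]}$ be the class of $G_K$-stable $\mathbb Z_p$-lattices in $\star$-crystalline representations with Hodge--Tate weights in $[0,h]$. Here log-crystalline means semi-stable, and $\mathbb Z_p(-1)$ has weight $1$. The Breuil--Kisin module $\gm$ of such a lattice $T$ gives the pair $(\gm^*,\gm)$, where $\gm^*=\phi^*\gm$. We call it the pair of $T$.

\item Fix $h\ge1$. A filtered module, or a pair, \emph{occurs stably} if its direct sum with some split one comes from a lattice in $\Rep^{\star,[0,h]}$.
\end{enumerate}
\end{notation}

\subsection{Hodge filtrations}

\begin{theorem}[cf.\ \S\ref{sec:hodge}]\label{thm:hodge}
\leavevmode
\begin{enumerate}
\item For $T\in\Rep^{\star,[0,h]}$ and $n\ge0$, the module $(\gm_\dR/\Fil^{n+1}\gm_\dR)_\tor$ is killed by $a^nn!$.
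\item Suppose $K$ is unramified. Let $\Lambda$ be a finite free $W$-module with a decreasing filtration such that $\Fil^0\Lambda=\Lambda$ and $\Fil^{h+1}\Lambda=0$. Then $\Lambda$ occurs stably as a Hodge filtration if and only if $a^nn!$ kills $(\Lambda/\Fil^{n+1}\Lambda)_\tor$ for all $n\ge0$.
\item Let $K$ be arbitrary, and let $(Q_n)_{n\ge0}$ be $\ok$-modules of finite length. There is a single $T\in\Rep^{\star,[0,h]}$ with
\[ (\gr^n\gm_\dR)_\tor\simeq Q_n\quad\text{for all } n \]
if and only if $a^nn!\,Q_n=0$ for all $n$, and $Q_n=0$ for $n\ge h$.
\end{enumerate}
\end{theorem}

In particular, the best uniform bound for weights in $[0,h]$ is $a^{h-1}(h-1)!$, for every $K$ and both values of $\star$. One can also prescribe all the weights below a given level.

\begin{theorem}[cf.\ \S\ref{subsec:weights}]\label{thm:weights}
Let $r_1,\dots,r_s\in[0,h-1]$. Consider $\star$-crystalline lattices whose weights below $h$ are exactly $r_1,\dots,r_s$. For $n<h$, the length of $(\gr^n\gm_\dR)_\tor$ is at most that of
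\[ \bigoplus_{r_i<n}\ok/a(n-r_i). \]
For a suitable such lattice, the two modules are isomorphic for all $n<h$, and $\gr^n\gm_\dR$ is torsion-free for all $n\ge h$.
\end{theorem}

\begin{remark}
We compare these statements with earlier work.
\begin{enumerate}
\item Suppose $e=1$ and $\star=\emptyset$. For $h\le p$ there is no torsion, by Gee--Liu--Savitt \cite{GLS}. Liu \cite{Liu} proved that torsion can appear only in degrees $r_i+mp$ with $m\ge1$; other proofs are in \cite{GL,Pham}. These works were prompted by a mod $p$ theorem of Gee--Kisin, since strengthened by Bhatt--Gee--Kisin \cite{BGK}. Gao and Liu showed that $n!$ kills $(\gr^n\gm_\dR)_\tor$ \cite[Theorem 7.4]{GL}. For the larger module in Theorem \ref{thm:hodge}(1), that result yields the factor $\prod_{m\le n}m!$, which we replace by $n!$. Theorem \ref{thm:weights} shows that the bound on generators in \cite[Theorem 7.6]{GL}, due in that form to Gee and Kisin, is attained in all degrees below $h$ at once.
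\item For general $K$ and $\star$, the filtered Sen operator is constructed in \cite[Theorem 1.5]{GL}. In the crystalline case it also comes from the Bhatt--Lurie theory of $F$-gauges \cite{Bha,Pham}; see \cite{Min} for an application of the resulting control of torsion. The upper bounds on \emph{graded pieces} in Theorems \ref{thm:hodge}(3) and \ref{thm:weights} follow from this operator by the argument of \cite[\S7]{GL}, and we claim no novelty for them. What is new is Theorem \ref{thm:hodge}(1) and the classification and existence statements.
\end{enumerate}
\end{remark}

\subsection{Conjugate filtrations and Frobenius shapes}

By \cite[Theorem 1.5]{GL}, $\gm_\HT$ carries an $\ok$-linear operator $\Theta$ with
\begin{equation}\label{eq:shrink}
(\Theta-an)\Fil_n\subset\Fil_{n-1}\quad\text{for all }n.
\end{equation}
Stably, this is the only non-trivial constraint on the conjugate filtration.

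\begin{theorem}[cf.\ \S\ref{subsec:conj}]\label{thm:conj}
Let $H$ be a finite free $\ok$-module with an increasing filtration such that $\Fil_{-1}H=0$ and $\Fil_hH=H$. Then $H$ occurs stably as a conjugate filtration if and only if $\gr_hH$ is torsion-free and $H$ has an endomorphism $\Theta$ satisfying \eqref{eq:shrink}.
\end{theorem}

Both filtrations are determined by the pair $(\gm^*,\gm)$, that is, by the double coset $\GL_d(\gs)A\GL_d(\gs)$ of the Frobenius matrix $A$. We characterize these double cosets by a condition on jets of order $<h$ at $u=\pi$. We call it having an \emph{integral connection of level $h$} (Definition \ref{def:level}). It involves no compatibility with Frobenius.

\begin{theorem}[cf.\ \S\ref{subsec:shape}]\label{thm:shape}
The pair of every $T\in\Rep^{\star,[0,h]}$ has an integral connection of level $h$. Conversely, every pair of height $\le h$ with such a connection occurs stably.

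If $h\le p$, the pair $(A\gs^d,\gs^d)$ of height $\le h$ has such a connection if and only if
\[ E\cdot(AC-\partial A)A^{-1}\in\Mat_d(\gs)\quad\text{for some }C\in\Mat_d(\gs). \]
\end{theorem}

\begin{proof}[Idea of proof]
We work with prismatic crystals that have no Frobenius structure. A \emph{step} replaces a crystal $M$ by a modification of $\phi^*M$ along $E$. A closed loop of steps gives an $F$-crystal, whose pair is the direct sum of the pairs of the steps. We show that it is enough for the loop to close modulo a fixed power of $u$.

The self-product of the Breuil--Kisin prism contains crystals $U_n$ that are universal, in the sense that each desired pair is stably a modification of a sum of them. This gives one step of the loop, and we return to the start by split steps. In the crystalline case one passes through the trivial crystal. In the semi-stable case Frobenius pull-back multiplies the monodromy by $p$, and the main work is to undo this without creating torsion or leaving the range $[0,h]$.
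\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item The split summand in Theorem \ref{thm:conj} cannot be omitted, and the crystalline case of Theorem \ref{thm:hodge}(2) is false for every ramified $K$; see \S\ref{subsec:ram}. We do not classify these filtrations in a fixed rank, and our lattices have large rank.
\item Successive modification along the divisors $\phi^j(E)$ goes back to Kisin \cite{Kis}. The matrix condition in Theorem \ref{thm:shape} is a variant of the algebraic monodromy condition of Le--Le Hung--Levin--Morra \cite{LLLM}. Working modulo split summands follows Horrocks \cite{Hor}.
\end{enumerate}
\end{remark}

\subsection{Structure of the paper}
In \S\ref{sec:rings} we set up coordinates for prismatic crystals. In \S\ref{sec:approx} we show that an almost closed loop gives a Galois lattice. The universal crystals are built in \S\ref{sec:univ}, and the loops in \S\ref{sec:loops}. The theorems above are deduced in \S\ref{sec:shape} and \S\ref{sec:hodge}.

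\subsection{Notations and conventions}
Let $\fm=(p,u)=(E,u)\subset\gs$. Let $R=K[[E]]=K[[z]]$, with $z=u-\pi$, be the completion of $\gs[1/p]$ along $E$. For an $\gs$-module $M$ put $\wh M=M\otimes_\gs R$. Connections are taken with respect to $\partial$. A \emph{lattice} in $M[1/E]$ is a finite free $\gs$-submodule that generates it. A submodule of a finite free $\gs$-module is free if the quotient is $p$-torsion-free. We write $X^{[i]}=X^i/i!$.

\section{Prismatic rings and crystals}\label{sec:rings}

This section recalls the input from prismatic theory and puts it in a form suited to computation.

\subsection{The self-product of the Breuil--Kisin prism}

\begin{notation}
Let $B=B_\star$ and $B^{(2)}$ be the coproducts of two and three copies of the Breuil--Kisin prism in the absolute $\star$-prismatic site of $\ok$. Call the copies of the variable $u,v,w$, and view these rings as $\gs$-algebras through $u$. We write elements of $B$ as $f(u,v)$, and their other images in $B^{(2)}$ as $f(u,w)$ and $f(w,v)$. Let $\sigma:B\to\gs$ be the diagonal $v\mapsto u$. Put
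\[ y=v-u\ \ (\star=\emptyset),\qquad y=v/u-1\ \ (\star=\log),\qquad X=y/E\in B. \]
We use the following facts; see \cite{DL}, \cite[Proposition 2.12]{GMW1}, \cite[Proposition 3.8]{GMW2} and the summary in \cite[\S\S9, 11]{GL}.
\begin{itemize}
\item $B$ is an $\fm$-adically complete $\delta$-ring, flat over $\gs$. The element $E(v)/E$ is a unit, and so is $v/u$ when $\star=\log$.
\item $B/E$ is the $p$-complete divided power algebra $\ok\{X\}$. There is a continuous embedding $B\subset R[[X]]$ that reduces to $\ok\{X\}\subset K[[X]]$. Hence $B\cap E^sR[[X]]=E^sB$.
\item The same holds for $B^{(2)}$ with two variables, compatibly with the face maps.
\end{itemize}
Let $\nabla$ be the derivation of $R[1/E][[y]]$ that extends $\partial$ and kills $v$. Then $E\nabla$ preserves $R[[X]]$, and
\begin{equation}\label{eq:X}
-E\nabla X\equiv E(v)/E\equiv1+aX\pmod E.
\end{equation}
\end{notation}

Put $\gs'=\gs[1/p,\,1/\phi^j(E):j\ge1]\subset R$ and $\Gamma_n=\prod_{i\ge1}\phi^i(E)^{\lfloor n/p^i\rfloor}$.

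\begin{lemma}\label{lem:basis}
There are $b_n\in B\cap\gs'[X]$ of degree $n$, with leading coefficient in $\Gamma_n^{-1}\gs^\times$, such that $b_n\equiv X^{[n]}\pmod E$, $b_n=X^{[n]}$ for $n<p$, and $\sigma(b_n)=0$ for $n\ge1$. They form a topological $\gs$-basis of $B$. The products $b_i(u,v)b_j(u,w)$ form one of $B^{(2)}$.
\end{lemma}

\begin{proof}
We have $\phi(X)=\phi(y)/\phi(E)$, and $\phi(y)\in\gs[y]$ is monic of degree $p$. By induction $\delta^j(X)\in\gs'[X]$ has degree at most $p^j$, and its coefficient of $y^{p^j}$ is $\delta^j(1/E)$. We claim that
\[ \delta^j(1/E)=1/d_j,\qquad d_j=\epsilon_j\prod_{i=0}^j\phi^i(E)^{p^{j-i}},\quad\epsilon_j\in\gs^\times. \]
Indeed, $\delta(1/d_j)=(d_j^p-\phi(d_j))/(p\,d_j^p\phi(d_j))$, and
\[ \frac{d_j^p-\phi(d_j)}p=\frac{\epsilon_j^pE^{p^{j+1}}-\phi(\epsilon_j)\phi^{j+1}(E)}p\cdot\prod_{i=1}^j\phi^i(E)^{p^{j+1-i}}. \]
The fraction on the right lies in $\gs$ and has unit constant term. This proves the claim.

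Write $n=\sum n_jp^j$ in base $p$. Then $\prod_j\delta^j(X)^{n_j}$ has degree $n$ in $X$ and leading coefficient in $\Gamma_n^{-1}\gs^\times$. It is killed by $\sigma$ if $n\ge1$. Since $\Gamma_n(\pi)\in n!\,\ok^\times$, these products are related modulo $E$ to the $X^{[n]}$ by an invertible triangular matrix over $\ok$. Lifting the inverse matrix gives the $b_n$. The assertions on bases can be checked modulo $E$.
\end{proof}

\begin{defn}
A series is \emph{regular} if it lies in $R[[y]]\subset R[[X]]$. A \emph{flag} is a sequence $x_0=1,x_1,\dots,x_n$ in $B$ such that $E^ix_i$ is regular and $x_0,\dots,x_i$ reduce to a basis of $\ok\{X\}_{\deg\le i}$, for each $i$. For $U=\bigoplus\gs x_i$ we then put $U^*=\bigoplus\gs E^ix_i$.
\end{defn}

For example, $b_0,\dots,b_n$ is a flag. Any flag, followed by $b_{n+1},b_{n+2},\dots$, is a topological basis of $B$.

\begin{lemma}\label{lem:reg}
\leavevmode
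\begin{enumerate}
\item Let $U$ be spanned by a flag $x_0,\dots,x_{s-1}$. If $f\in B$ is congruent to a regular series modulo $E^sR[[X]]$, then $f\in U^*+E^sB$. In particular, $U^*$ is the set of regular elements of $U$.
\item An element $\sum f_ib_i$ is regular if and only if $E^i\mid f_i$ for all $i$. All elements of $\phi(B)$ are regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $f\in E^iB$ with $i<s$. The hypothesis implies that $E^{-i}f$ has degree at most $i$ modulo $E$. After subtracting an element of $E^i\sum_{j\le i}\gs x_j\subset U^*$, we have $f\in E^{i+1}B$. Induction gives (1). The first claim of (2) follows by taking $x_i=b_i$ and letting $s$ vary. So the regular elements form a closed submodule of $B$, and it contains every $\phi(b_n)\in\gs'[y]$.
\end{proof}

\subsection{Crystals}

A \emph{crystal} will mean a finite free $\gs$-module $M$ with a stratification over $B$. This is the same as a crystal in vector bundles on the $\star$-prismatic site. We write the stratification as $\varepsilon:M\to M\otimes_\gs B$, with $\varepsilon(fx)=f(v)\varepsilon(x)$. Its matrix $G\in\GL_d(B)$ satisfies $\sigma(G)=1$ and $G(u,v)=G(u,w)G(w,v)$. A change of basis $C$ replaces $G$ by $C^{-1}GC(v)$.

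As we are in characteristic $0$, $\varepsilon$ is the Taylor series of a connection $\nabla$ on $\wh M[1/E]$, whose matrix is the coefficient of $y$ in $G$. We call $M$ \emph{regular} if $G$ is regular, that is, if $\nabla\wh M\subset\wh M$. The crystal $\phi^*M$ has matrix $\phi(G)$, so it is regular.

A linear map $\iota:M\to B$ is \emph{horizontal} if it commutes with $\nabla$. If we view $\iota$ as a row vector, this means
\begin{equation}\label{eq:hor}
\iota(w,v)=\iota(u,v)\,G(u,w).
\end{equation}
In that case $\phi(\iota):\phi^*M\to B$ is horizontal too.

\begin{lemma}\label{lem:crys}
Let $M$ be a crystal.
\begin{enumerate}
\item A lattice $M'\subset M[1/E]$ is a crystal if and only if $E\nabla\wh{M'}\subset\wh{M'}$.
\item If moreover $M$ is regular, then $\wh M$ has a horizontal basis $\omega_i$ with $\wh{M'}=\bigoplus E^{-r_i}R\omega_i$ for some integers $r_i$.
\item If $\star=\emptyset$, the image of $G$ in $\GL_d(B_{\log})$ is congruent to $1$ modulo $u$.
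\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition says that the Taylor matrix $G'$ of $M'$ has entries in $R[[X]]$. They also lie in $B[1/E]$, hence in $B$. The inverse matrix is $G'(v,u)$.

(2) Write $\wh M=D\otimes_KR$, with $D$ the space of horizontal vectors. An $R$-lattice in $D((z))$ that is stable under $z\,d/dz$ is the product of its homogeneous parts $z^{-i}D^i$. Take a basis of $D$ adapted to the filtration $D^i$.

(3) The closed $\delta$-ideal $uB_{\log}$ contains $X_\emptyset=uX_{\log}$, hence every $b_n\in B_\emptyset$ with $n\ge1$.
\end{proof}

By \cite{BS,DL}, $\star$-crystalline lattices with non-negative weights are equivalent to crystals $M$ with a horizontal map $\phi^*M\to M$ that is invertible over $\gs[1/E]$. The module $M$ is the Breuil--Kisin module, and the Galois action on $M\otimes_\gs\mathbf A_{\inf}$ is a specialization of $G$. If $\star=\log$ and $G\equiv1\pmod u$, then $(\tau-1)M\subset M\otimes u\mathbf A_{\inf}$ for all $\tau\in G_K$. The lattice is then crystalline, by \cite[Lemmas 3.13, 3.14 and Corollary 3.15]{GL}.

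\section{Approximate Frobenius structures}\label{sec:approx}

We show that a Frobenius structure which is horizontal modulo a large power of $u$ can be corrected without changing its pair.

\begin{defn}
A \emph{step} from a crystal $M$ to a crystal $M^+$ is a horizontal isomorphism $\phi^*M[1/E]\simeq M^+[1/E]$. In bases, it is a triple $(G,A,G^+)$ with $A\in\GL_d(\gs[1/E])$ and
\[ G^+=A\,\phi(G)\,A(v)^{-1}. \]
The step has \emph{height $\le h$}, or is \emph{split}, if $(\phi^*M,M^+)$ is a pair with that property. A \emph{chain} is a finite sequence of consecutive steps.
\end{defn}

In the rest of this section $\star=\log$. Let $\rho:R[[y]]\to R$ be the substitution $v=\pi$. It commutes with $\nabla$, and $\rho(y)\equiv-E/a\pmod{E^2}$. (Both statements also hold for $\star=\emptyset$.) Fix $h$. We have $\rho(b_i)\in R$ and $R/E^h=(\gs/E^h)[1/u]$. So we can fix $c=c(h)\ge h$ with
\[ u^{c-h}\rho(b_i)\in\gs+E^hR\qquad(0\le i<h). \]

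\begin{lemma}\label{lem:perturb}
Let $(G,A,G^+)$ be a step of height $\le h$. Let $G_1$ be the matrix of a crystal with $\phi(G_1)\equiv\phi(G)\pmod{\fm^N}$, where $N>c$. Then there is a step $(G_1,AY,G_1^+)$ with $Y\in1+u^{N-c}\Mat_d(\gs)$, such that:
\begin{enumerate}
\item $G_1^+\equiv G^+\pmod{\fm^{N-c-h}}$, provided $N\ge c+h$;
\item if $\phi(G_1)\equiv\phi(G)\pmod{u^j}$ with $j\le N-c$, then $G_1^+\equiv G^+\pmod{u^j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The columns of $\rho(\phi(G))$ form a horizontal basis for the connection of $\phi(G)$, and likewise for $G_1$. So $Y_0=\rho(\phi(GG_1^{-1}))\in\GL_d(R)$ is a horizontal isomorphism from the connection of $\phi(G_1)$ to that of $\phi(G)$.

Let $f=\sum f_ib_i$ be an entry of $\phi(GG_1^{-1})-1$. It is regular, and $f_i\in\fm^N\subset u^{N-h}\gs+E^h\gs$. The sum over $i\ge h$ is regular and divisible by $E^h$ in $B$. So it lies in $(E,y)^hR[[y]]$, and $\rho$ sends it into $E^hR$. Hence $\rho(f)\in u^{N-c}\gs+E^hR$. Choose $Y\in1+u^{N-c}\Mat_d(\gs)$ with $Y\equiv Y_0\pmod{E^h}$.

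A matrix congruent to $1$ modulo $E^h$ preserves $A^{-1}R^d$. Therefore $(AY)^{-1}R^d=Y_0^{-1}A^{-1}R^d$, and this lattice is $E\nabla$-stable for the connection of $\phi(G_1)$. By Lemma \ref{lem:crys}(1) we obtain a step $(G_1,AY,G_1^+)$. Finally,
\[ E^h(G_1^+-G^+)=A\,\bigl(Y\phi(G_1)Y(v)^{-1}-\phi(G)\bigr)\,E^hA(v)^{-1}, \]
and $Y(v)\equiv1\pmod{u^{N-c}}$. Both congruences follow, because $B$ is flat over $\gs$ and $u,E$ are regular parameters of $\gs$.
\end{proof}

\begin{prop}\label{prop:close}
Let $(G,A,G^+)$ be a step of height $\le h$ with $G^+\equiv G\pmod{u^N}$, where $N>c$. Then $(A\gs^d,\gs^d)$ is the pair of a semi-stable lattice $T$. If $G\equiv1\pmod u$, then $T$ can be taken crystalline.
\end{prop}

\begin{proof}
Put $G_0=G$, $G_1=G^+$, $A_0=A$ and $N_1=N$. Suppose $(G_{i-1},A_{i-1},G_i)$ is a step with $G_i\equiv G_{i-1}\pmod{u^{N_i}}$. Then $\phi(G_i)\equiv\phi(G_{i-1})\pmod{u^{pN_i}}$. Lemma \ref{lem:perturb} gives a step $(G_i,A_i,G_{i+1})$ with $A_i=A_{i-1}Y_i$ and
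\[ Y_i\equiv1,\quad G_{i+1}\equiv G_i\pmod{u^{N_{i+1}}},\qquad N_{i+1}=pN_i-c>N_i. \]
In the limit we get a step $(G_\infty,AY_\infty,G_\infty)$ with $Y_\infty\in\GL_d(\gs)$ and $G_\infty\equiv G\pmod u$. Apply the results recalled at the end of \S\ref{sec:rings}.
\end{proof}

\section{Universal crystals}\label{sec:univ}

We construct a crystal $U_n\subset B$ of rank $n+1$, spanned by a flag, such that $U_n^*$ is a Frobenius pull-back.

\begin{lemma}\label{lem:sub}
Let $x_0,\dots,x_n$ be a flag with span $U$. Suppose $x_j(w,v)=\sum_ix_i(u,v)G_{ij}(u,w)$ with $G_{ij}\in B\otimes_\gs\operatorname{Frac}\gs$. Then $U$ is a crystal with matrix $G$, the inclusion $U\subset B$ is horizontal, and $U^*$ is a regular crystal.
\end{lemma}

\begin{proof}
The $x_i(u,v)$ are part of a topological basis of $B^{(2)}$ over the copy of $B$ in the variables $u,w$. So $G_{ij}\in B$. By Taylor's formula, $\nabla$ preserves $\wh U[1/E]$ and has Taylor matrix $G$. It preserves regular series, hence $\wh{U^*}$.
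\end{proof}

Let $V_n=\bigoplus_{i\le n}\gs b_i$. This is the set of elements of $B$ that are polynomials of degree $\le n$ in $v$ over $\operatorname{Frac}\gs$. The denominators of their coefficients are products of $p$, the $\phi^j(E)$ and, when $\star=\log$, $u$. Each of these changes by a unit when $u$ is replaced by $w$. So Lemma \ref{lem:sub} applies, and $V_n$ is a crystal for both values of $\star$.

\subsection{The crystalline case}

\begin{prop}\label{prop:V}
Let $\star=\emptyset$ and $V_n'=\bigoplus_{j=0}^{\min(n,p-1)}V_{\lfloor(n-j)/p\rfloor}$. Then $\phi^*V_n'\simeq V_n^*$ as crystals.
\end{prop}

\begin{proof}
Send $b_m$ in the $j$-th summand to $v^j\phi(b_m)$. This defines a horizontal map $\phi^*V_n'\to B$. The element $v^j\phi(b_m)$ is regular of degree $pm+j$, so it lies in $V_{pm+j}^*$. Up to a unit, its leading coefficient in $y$ is $\phi(E^m\Gamma_m)^{-1}=\Gamma_{pm+j}^{-1}$, which is also that of $E^{pm+j}b_{pm+j}$. So these elements form a basis of $V_n^*$.
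\end{proof}

When $\star=\emptyset$ we put $U_n=V_n$ and $U_n'=V_n'$.

\subsection{The semi-stable case}

Let $\star=\log$ and $\lambda=\prod_{j\ge0}\phi^j(E/p)$. The element $\ft=\log(v/u)/(p\lambda)$ lies in $B$ by \cite[Lemma 11.8]{GL}, and $\phi(\ft)=E\ft$. The series $E\ft$ is regular, and modulo $E$ the element $\ft$ is a unit multiple of $X$. The product
\[ g_1=\lambda(u)/\lambda(v)=\prod_{j\ge0}\phi^j(E/E(v)) \]
converges in $1+uB$, and $(g_1,E,g_1)$ is a step of rank one.

\begin{prop}\label{prop:U}
There are $x_0,x_1,\ldots\in B$ with the following properties for every $n$.
\begin{enumerate}
\item $x_0,\dots,x_n$ is a flag, and its span $U_n$ satisfies $U_n[1/p]=\bigoplus_{i\le n}\gs[1/p]\ft^i$.
\item $\phi(x_n)\in E^nx_n+uU_{n-1}^*$.
\item $U_n$ is a crystal whose matrix is upper triangular with diagonal entries $g_1^i$, and $\phi$ induces $\phi^*U_n\simeq U_n^*$.
\end{enumerate}
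\end{prop}

\begin{proof}
Suppose $x_0,\dots,x_{s-1}$ are constructed, and put $\bar B=B/U_{s-1}$. By Lemma \ref{lem:reg}, $\phi(\bar B)\subset E^s\bar B$. So $\phi_s=E^{-s}\phi$ acts on $\bar B$. The class of $\ft^s$ is non-zero and fixed by $\phi_s$. Write it as $p^mx$ with $x\notin p\bar B$; then $\phi_s(x)=x$. If $x\in\fm\bar B$, then iterating $\phi_s$ gives $x\in(p,u^{p^j})\bar B$ for all $j$, a contradiction. Modulo $E$ the class $x$ is proportional to $X^{[s]}$, so it is a unit multiple of $X^{[s]}$. Thus any lift $x_s$ of $x$ satisfies (1).

We have $\phi(x_s)=E^sx_s+o$, where $o\in U_{s-1}$ is regular, hence in $U_{s-1}^*$. Modulo $u$, the map $\phi$ is a bijection from $U_{s-1}/u$ onto $U_{s-1}^*/u$, which contains $p^{s-1}(U_{s-1}/u)$. So $\xi\mapsto\phi^{-1}(p^s\xi-o)$ is a contraction of $U_{s-1}/u$. Adding a lift of its fixed point to $x_s$, we get $o\in U_{s-1}^*\cap uU_{s-1}=uU_{s-1}^*$. This is (2).

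Finally, $\ft(w,v)=g_1(u,w)\bigl(\ft(u,v)-\ft(u,w)\bigr)$. So (3) follows from Lemma \ref{lem:sub} and (2).
\end{proof}

When $\star=\log$ we put $U_n'=U_n$. (It corresponds to a lattice in a symmetric power of the Kummer extension attached to $\pi$.) For both values of $\star$ we now have
\begin{equation}\label{eq:U}
\phi^*U_n'\simeq U_n^*.
\end{equation}

\section{Realization by Galois lattices}\label{sec:loops}

All our existence statements come from the following theorem.

\begin{theorem}\label{thm:real}
Let $U=\bigoplus_jU_{n_j}$ be a finite sum with all $n_j\le n$. Let $M\subset U[1/E]$ be a lattice that contains $U^*$ and satisfies $E\nabla\wh M\subset\wh M$. Let $r\ge0$. Then there is a $\star$-crystalline lattice whose pair is the direct sum of $(U^*,M)$ and a split pair with weights in $[r,r+n+1]$.
\end{theorem}

\begin{notation}
Fix $n$ and an integer $N\ge1$. Two crystals are \emph{congruent} if, in suitable bases, their matrices agree modulo $u^NB_{\log}$. Write $M\lto M'$ if, for some $\star$-crystal $Z$, there is a split step of height $\le n+1$ from $M\oplus Z$ to a crystal congruent to $M'\oplus Z$.

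By taking direct sums of steps, one sees that $\lto$ is transitive and compatible with direct sums. In particular, $M\lto M'$ whenever a chain of such steps leads from $M$ to a crystal congruent to $M'$.
\end{notation}

\begin{prop}\label{prop:return}
With $U$ as above, put $U'=\bigoplus_jU_{n_j}'$. Every lattice $M\subset U[1/E]$ that is a crystal satisfies $M\lto U'$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:real}, assuming Proposition \ref{prop:return}]
Let $h'\ge r+n+1$ bound the height of $(U^*,M)$, and take $N>c(h')$. By Lemma \ref{lem:crys}(1) and \eqref{eq:U}, there is a step from $U'$ to $E^rM$. Add to it the split step given by $E^rM\lto U'$. The source and the target of the sum are congruent. View the sum over $B_{\log}$ and tensor it with $(g_1^r,E^r,g_1^r)$. The resulting step has the required pair, so Proposition \ref{prop:close} applies. If $\star=\emptyset$, the lattice is crystalline by Lemma \ref{lem:crys}(3).
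\end{proof}

\subsection{The crystalline case}

\begin{proof}[Proof of Proposition \ref{prop:return} for $\star=\emptyset$]
Steps with $A=1$ lead from $M$ to $(\phi^f)^*M$. By Lemma \ref{lem:crys}(3), this crystal is congruent to a trivial one once $p^f\ge N$. Next, $V_0=V_0'$ is trivial. For $1\le m\le n$, the crystal $V_m'$ is a sum of crystals $V_i$ with $i<m$, and Proposition \ref{prop:V} gives a split step from $V_m'$ to $V_m$. By induction $\gs^{m+1}\lto V_m'\lto V_m$.
\end{proof}

\subsection{The semi-stable case}

Now let $\star=\log$. Since $v\in uB$, every step satisfies
\begin{equation}\label{eq:modu}
G^+=A(0)\phi(G)A(0)^{-1}\quad\text{over }(B/u)[1/p],
\end{equation}
and $B/u$ is $p$-torsion-free.

\begin{lemma}\label{lem:undo}
In the situation of Proposition \ref{prop:return}, $M\lto(\phi^f)^*U$ for some $f$.
\end{lemma}

\begin{proof}
Let $G_U$ be the matrix of $U$. Consider a crystal whose matrix is $C\phi^m(G_U)C^{-1}$ modulo $u$, with $C\in\GL_d(W[1/p])$. The crystal $M$ is of this kind, with $m=0$. Write $\phi(C)=P\diag(p^{c_i})P'$ with $P,P'\in\GL_d(W)$. Put $A=P'^{-1}\diag(E^{\epsilon_i})P^{-1}$, where $\epsilon_i=0$ if $c_i$ is maximal and $\epsilon_i=1$ otherwise.

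Any lattice between a regular crystal $L$ and $E^{-1}L$ is a crystal, by Lemma \ref{lem:crys}(1). So $A$ defines a split step of height $\le1$. It replaces $(C,m)$ by $(A(0)\phi(C),m+1)$. After finitely many such steps $C$ is scalar, and the matrix is $\phi^m(G_U)$ modulo $u$. Steps with $A=1$ then improve this to a congruence modulo $u^N$.
\end{proof}

It remains to return from $(\phi^f)^*U_n$ to $U_n$. The next lemma treats the last basis vector. Recall that $U_s$ has a step to itself, with $A(0)=\diag(1,p,\dots,p^s)$.

\begin{lemma}\label{lem:inflate}
Let $s\ge1$, $\mu\ge0$ and $N'\ge1$. There is a chain of split steps of height $\le s+1$ from the crystal with basis $x_0,\dots,x_{s-1},p^\mu x_s$ to one whose matrix equals that of $U_s$ modulo $u^{N'}$. Exactly $\mu$ of the steps have $A(0)=\diag(1,\dots,p^{s-1},p^{s+1})$. The others have $A(0)=\diag(1,\dots,p^{s-1},p^s)$.
\end{lemma}

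\begin{proof}
Write $U=U_{s-1}$, and keep $\bar B=B/U$ and $\phi_s$ from the proof of Proposition \ref{prop:U}. By a \emph{$\mu$-extension} we mean a crystal $M=U\oplus\gs\xi$ with subcrystal $U$, together with a horizontal map $\iota:M\to B$ extending $U\subset B$, such that
\[ \iota(\xi)\equiv p^\mu x_s\quad\text{and}\quad g\equiv1\pmod u. \]
Here $g\in B^\times$ is the matrix of $M/U$. Our initial crystal is a $\mu$-extension.

\emph{Step 1: steps that preserve $\mu$.} Write $\phi^*M=U^*\oplus\gs\xi^*$, and let $f\in u\gs$. By \eqref{eq:hor}, $\xi^*\mapsto f(v)\phi(g)^{-1}$ is a horizontal map $\phi^*(M/U)\to B$. Adding it to $\phi(\iota)$ gives a horizontal map $\iota_f:\phi^*M\to B$ with
\[ \iota_f(\xi^*)=\phi(\iota\xi)+f(v)\phi(g)^{-1}. \]
The difference $\iota_f(\xi^*)-p^\mu E^sx_s$ is $u$ times a regular element of $B$. By Lemma \ref{lem:reg},
\begin{equation}\label{eq:plus}
\iota_f(\xi^*)=o+E^sx^+,\qquad o\in uU^*,\quad x^+\equiv p^\mu x_s\pmod u.
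\end{equation}
Put $\xi^+=E^{-s}(\xi^*-o)$ and $M^+=U\oplus\gs\xi^+$. We have $E\nabla\xi^+=\alpha\xi^++o'$ with $\alpha\in R$ and $o'\in\wh U[1/E]$. Applying $\iota_f$ shows that $o'\in R[[X]]$, so $o'\in\wh U$. Hence $M^+$ is a crystal, and $(M^+,\iota_f)$ is a $\mu$-extension. The step is split because $\phi^*M=U^*\oplus\gs E^s\xi^+$. It has $A(0)=\diag(1,\dots,p^s)$ because $o\in uU^*$.

\emph{Step 2: a step that lowers $\mu$.} Suppose $\mu\ge1$ and $x^+\in U+EB$. Then $x^+-p^{\mu-1}Ex_s$ lies in $uB\cap(U+EB)=u(U+EB)$. So \eqref{eq:plus} also holds with $E^{s+1}$ and $p^{\mu-1}$ in place of $E^s$ and $p^\mu$. The same construction now gives a split step to a $(\mu-1)$-extension, with $A(0)=\diag(1,\dots,p^{s-1},p^{s+1})$.

\emph{Step 3: arranging the hypothesis of Step 2.} Let $\mu\ge1$ and $p^m>e$. Perform Step 1 with parameters $f_{m-1},\dots,f_0$, in this order. The elements $g$ that occur do not depend on the parameters. The class in $\bar B$ of the last $x^+$ is
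\begin{equation}\label{eq:sum}
\phi_s^m(\iota\xi)+\sum_{i=0}^{m-1}\phi_s^i\bigl(E^{-s}f_i(v)\phi(g^{(i)})^{-1}\bigr),\qquad g^{(i)}\in1+uB.
\end{equation}
By Lemma \ref{lem:reg}, each term lies in $\gs x_s+E\bar B$. So modulo $E$ it equals $\kappa x_s$ for some $\kappa\in\ok$. For the first term $\kappa\in\pi\ok$.

Consider a monomial $\alpha u^j$ in $f_i$, with $\alpha\in W$ and $p\nmid j$. It contributes $\phi^i(\alpha)u^{jp^i}\phi_s^i(\eta)$, where
\[ \eta=E^{-s}(1+y)^j\phi(g^{(i)})^{-1}\equiv E^{-s}(1+y)^j\pmod{u\bar B}. \]
Now $(1+y)^j=\exp(j\log(1+y))$, and $\log(1+y)^l\in\wh U$ for $l<s$. Hence $E^{-s}(1+y)^j\equiv j^sX^{[s]}\pmod{E\bar B}$. So $\eta$ is a unit multiple of $x_s$ modulo $\fm\bar B$. The same holds for $\phi_s^i(\eta)$, because $\phi_s(x_s)=x_s$. The monomial therefore contributes $\phi^i(\alpha)\pi^{jp^i}\epsilon_{ij}$ to $\kappa$, with a unit $\epsilon_{ij}$ independent of $\alpha$.

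The integers $jp^i$ include $1,\dots,e$, so the elements $\pi^{jp^i}\epsilon_{ij}$ span $\pi\ok$ over $W$. We can thus choose the $f_i$ so that \eqref{eq:sum} vanishes modulo $E$. We then replace the last step by that of Step 2.

\emph{Step 4: conclusion.} After $\mu$ repetitions we have a $0$-extension. Continue with $f=0$. If $\iota(\xi)\equiv x_s\pmod{u^j}$, then by Proposition \ref{prop:U}(2) we may take $x^+\equiv x_s\pmod{u^{pj}}$ in \eqref{eq:plus}. Eventually $\iota(\xi)\equiv x_s\pmod{u^{N'}}$. Since $x_0,\dots,x_s$ is part of a topological basis, \eqref{eq:hor} shows that the matrices of $M$ and $U_s$ then agree modulo $u^{N'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:return} for $\star=\log$]
By Lemma \ref{lem:undo}, it suffices to show that $(\phi^f)^*U_n\lto U_n$. Put $h=n+1$ and $c=c(h)$.

Let $\gamma=(\gamma_0,\dots,\gamma_n)$, where $\gamma_0=1$, $\gamma_{i-1}\mid\gamma_i$, and each $\gamma_i$ is a product of factors $p$ and $\phi^j(E)$ with $j\ge0$. Put $U(\gamma)=\bigoplus\gs\gamma_ix_i$. If $(G_{ij})$ is the triangular matrix of $U_n$, then $U(\gamma)$ is a crystal with matrix $(G_{ij}\gamma_j(v)/\gamma_i)$. By Proposition \ref{prop:U}(2),
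\[ \phi^*U(\gamma)=U\bigl((E^i\phi(\gamma_i))_i\bigr). \]
In particular, $(\phi^f)^*U_n$ has the form $U(\gamma)$. There is a split step from $U(\gamma)$ to $U(\phi(\gamma))$, with weights $0,\dots,n$. For large $m$ the crystal $U(\phi^m(\gamma))$ is congruent to $U(\gamma(0))$. Hence $U(\gamma)\lto U(\gamma(0))$, and we may assume that all $\gamma_i$ are powers of $p$.

If we use the weights $0,\dots,s,s,\dots,n-1$ instead, the step multiplies $\gamma_{s+1},\dots,\gamma_n$ by $E$. It follows that
\begin{equation}\label{eq:deflate}
U(\gamma)\lto U(\gamma_0,\dots,\gamma_s,p^\nu\gamma_{s+1},\dots,p^\nu\gamma_n)\qquad\text{for all }\nu\ge0.
\end{equation}

Suppose $\gamma_0=\dots=\gamma_{s-1}=1$ and $\gamma_s=p^\mu$. Let $\gamma'$ be obtained by replacing $\gamma_s$ with $1$. We claim that $U(\gamma)\lto U(\gamma')$, provided we first apply \eqref{eq:deflate} with $\nu$ large. Induction on $s$ then finishes the proof.

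Choose $t\ge1$ with $p^t\ge N$, and put $N'=p^t+t(c+h)$. Modulo $p^\nu$, the matrices of $U(\gamma)$ and $U(\gamma')$ are block diagonal. Their second block is the matrix of the quotient crystal $Z$ with basis $\gamma_ix_i$ for $i>s$, which does not depend on $\nu$. The crystal $Z$ has a split step to itself, with $A(0)=\diag(p^{s+1},\dots,p^n)$. Add this step to each step of the chain in Lemma \ref{lem:inflate}. We get a chain of some length $m$ that is independent of $\nu$.

Take $\nu\ge N'+m(c+h)$. Applying Lemma \ref{lem:perturb}(1) $m$ times gives a chain that starts at $U(\gamma)$ and has the same pairs and the same matrices $A(0)$. Its final matrix $G'$ equals that of $U(\gamma')$ modulo $\fm^{N'}$.

These two matrices also agree modulo $u$. To see this, let $G$ be the matrix of $U(\gamma)$, and put $D=\diag(p^i)$ and $\Delta=\diag(\gamma_i/\gamma_i')$. By \eqref{eq:modu} we have $G\equiv D\phi(G)D^{-1}$, and so
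\[ G'\equiv\Delta D^m\phi^m(G)D^{-m}\Delta^{-1}\equiv\Delta G\Delta^{-1}\pmod u. \]
The right side is the matrix of $U(\gamma')$.

Finally, apply Lemma \ref{lem:perturb} $t$ times to the step from $U(\gamma')$ to itself, starting from $G'$. Each application loses at most $c+h$ in $\fm$-adic precision and multiplies the $u$-adic precision by $p$. We reach a crystal congruent to $U(\gamma')$.
\end{proof}

\section{Frobenius shapes and conjugate filtrations}\label{sec:shape}

We now apply Theorem \ref{thm:real} with $n=h-1$ and $r=0$. The auxiliary weights then lie in $[0,h]$.

\subsection{Shape of Frobenius}\label{subsec:shape}

\begin{defn}\label{def:level}
Let $(L^*,L)$ be a pair of height $\le h$. An \emph{integral connection of level $h$} is a connection $\nabla:\wh{L^*}\to\wh{L^*}$ such that $E\nabla\wh L\subset\wh L$, and whose Taylor matrix in a basis of $L^*$ has entries in $B+E^hR[[X]]$.
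\end{defn}

By Lemma \ref{lem:reg}, one may replace $B$ here by the finite free module $V_{h-1}^*$.

\begin{proof}[Proof of Theorem \ref{thm:shape}]
For a lattice $T$, the module $\gm$ is a crystal and $\gm^*$ is a regular crystal. This gives the first assertion.

Conversely, let $G$ be the Taylor matrix of a connection of level $h$ on $L^*=\gs^d$, and put $U=U_{h-1}$. As $G\equiv1\pmod E$, the entries of $G^{-1}$ are again regular and lie in $B+E^hR[[X]]$. By Lemma \ref{lem:reg}, there is a matrix $\Psi$ with entries in $U^*$ such that $\Psi\equiv G^{-1}$ modulo $E^hR[[X]]$. After adding $1-\sigma(\Psi)$, we may assume $\sigma(\Psi)=1$. Let $\iota:L^*\to(U^*)^d$ be the map with matrix $\Psi$.

The map with matrix $G^{-1}$ is horizontal, by \eqref{eq:hor}. So the $R$-linear map $E\nabla\circ\iota-\iota\circ E\nabla$ sends $\wh{L^*}$ into $E^h\wh U^d$. It therefore sends $\wh L$ into $\wh U^d$. Hence
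\[ M=\iota(L)+U^d \]
satisfies $E\nabla\wh M\subset\wh M$.

Put $U^\circ=U\cap\ker\sigma$ and $U^{\circ*}=U^*\cap\ker\sigma$. The pair $(U^{\circ*},U^\circ)$ is split with weights $1,\dots,h-1$. Since $\sigma\iota=\mathrm{id}$, we have
\[ (U^*)^d=\iota(L^*)\oplus(U^{\circ*})^d,\qquad M=\iota(L)\oplus(U^\circ)^d. \]
So $M$ is a lattice, and Theorem \ref{thm:real} shows that $(L^*,L)$ occurs stably.

Now let $h\le p$. The matrix condition says that $L^*$ has a connection defined over $\gs$, with matrix $C$, such that $E\nabla L\subset L$. The Taylor coefficients of such a connection in degrees $<p$ are integral, so it has level $h$. Conversely, a connection of level $h$ has $G\equiv\sum_{j<h}C_jy^j\pmod{E^h}$ with $C_j\in\Mat_d(\gs)$, by Lemmas \ref{lem:basis} and \ref{lem:reg}. So its matrix is integral modulo $E^{h-1}$. Changing that matrix modulo $E^{h-1}$ does not affect the condition $E\nabla\wh L\subset\wh L$.
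\end{proof}

\subsection{Conjugate filtrations}\label{subsec:conj}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
For a pair of height $\le h$, the module $\gr_hL_\HT\simeq\Fil^hL_\dR$ is torsion-free. If $H$ is a filtered direct summand of $\gm_\HT$, composing $\Theta$ with the projection gives an operator on $H$ that satisfies \eqref{eq:shrink}. So the conditions are necessary.

For the converse, note that $H\simeq\Fil_{h-1}H\oplus\gr_hH$ as filtered modules. The second summand comes from copies of $\mathbb Z_p(-h)$. So we may assume $\Fil_{h-1}H=H$.

For the pair $(U_n^*,U_n)$ we have $\Fil_i(U_n/E)=\ok\{X\}_{\deg\le i}$ when $i\le n$. By \eqref{eq:X}, the operator $\Theta=-E\nabla$ on $U_n/E$ satisfies
\[ (\Theta-ai)X^{[i]}=X^{[i-1]}\quad(i\ge1),\qquad\Theta(1)=0. \]
Hence any element of $\Fil_nH$ is the image of $X^{[n]}$ under a filtered $\Theta$-equivariant map $U_n/E\to H$. We can thus find $U=\bigoplus U_{n_j}$ with $n_j\le h-1$, and an equivariant map $\psi:U/E\to H$ with $\psi(\Fil_i)=\Fil_iH$ for all $i$. Give $P=\ker\psi$ the induced filtration. It is split, since $\gr P\subset\gr(U/E)$.

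Put $M=E^{-1}\ker(U\to H)$. It is a lattice with $U\subset M\subset E^{-1}U$, and $E\nabla\wh M\subset\wh M$ by equivariance. There is an exact sequence
\[ 0\to H=U/EM\to M/EM\xrightarrow{\ E\ }P\to0. \]
For the pair $(U^*,M)$, the step $\Fil_iM_\HT$ is the image of $M\cap E^{-i}U^*$. Its intersection with $H$ is the image of $U\cap E^{-i}U^*$, which is $\Fil_iH$. Its image in $P$ is $P\cap\Fil_{i-1}(U/E)$. Lifting an adapted basis of $P$ shows that $M_\HT$ is the direct sum of $H$ and a split filtered module. The pair $(U^*,M)$ has height $\le h$, so Theorem \ref{thm:real} finishes the proof.
\end{proof}

\section{Torsion in the Hodge filtration}\label{sec:hodge}

This section proves Theorems \ref{thm:hodge} and \ref{thm:weights}, and then describes an extra constraint in the ramified case.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:hodge}(1)]
For $x\in\gm^*$, let $P(x)\in\gm^*$ be the coefficient of $b_n$ in
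\[ \frac E{E(v)}\,\varepsilon(x)\in\gm^*\otimes_\gs B. \]
Extend $P$ to $\gm^*[1/p]$. Let $c_n\in\gs$ be the coefficient of $b_n$ in $E/E(v)$. By \eqref{eq:X} we have $E/E(v)\equiv\sum_i(-a)^ii!\,X^{[i]}$, so $c_n\equiv(-a)^nn!\pmod E$.

Suppose the image $\bar x\in\gm_\dR$ is torsion modulo $\Fil^{n+1}$. By Lemma \ref{lem:crys}(2), $\bar x$ is the value of a horizontal vector $\omega\in\wh{\gm^*}\cap E^{n+1}\wh\gm$. Choose $x_1\in\gm^*[1/p]$ with $x_1\equiv\omega\pmod{E^{n+1}\wh{\gm^*}}$, and write $x=x_1+Ex_2$ with $x_2\in\gm^*[1/p]$. Then $x_1\in E^{n+1}\gm[1/p]$.

We have $\varepsilon(x_1)\equiv x_1\pmod{E^{n+1}}$, so $P(x_1)\equiv c_nx_1\pmod{E^{n+1}}$. On the other hand, $P(Ex_2)$ is the coefficient of $b_n$ in $E\varepsilon(x_2)$. Since $\gm^*$ is regular, this is divisible by $E^{n+1}$, by Lemma \ref{lem:reg}(2). Thus
\[ P(x)\equiv c_nx_1\pmod{E^{n+1}\gm^*[1/p]}. \]
So $P(x)\in\gm^*\cap E^{n+1}\gm[1/p]=\Fil^{n+1}\gm^*$, and its image in $\gm_\dR$ is $(-a)^nn!\,\bar x$.
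\end{proof}

\subsection{The converse over an unramified field}

\begin{proof}[Proof of Theorem \ref{thm:hodge}(2)]
Necessity follows from (1). For sufficiency, choose a split filtered $W$-module $P_0$ with jumps in $[0,h]$, and a map $P_0\to\Lambda$ that sends each $\Fil^nP_0$ onto $\Fil^n\Lambda$. Its kernel $P_1$ is split for the induced filtration. Let $(\beta_j)$ be an adapted basis of $P_1$, and let $n_j$ be the degree of $\beta_j$.

The functional $\beta_j^\vee$ is defined on $P_1/\Fil^{n_j+1}$. The obstruction to extending it to $P_0/\Fil^{n_j+1}$ lies in $\operatorname{Ext}^1_W(\Lambda/\Fil^{n_j+1}\Lambda,W)$, which is killed by $a^{n_j}n_j!$. So there are
\begin{equation}\label{eq:alpha}
\alpha_j:P_0/\Fil^{n_j+1}\to W\quad\text{with}\quad\alpha_j|_{P_1}=a^{n_j}n_j!\,\beta_j^\vee.
\end{equation}

For $i=0,1$ put $\mathcal P_i^*=P_i\otimes_W\gs$ and $\mathcal P_i=\sum_nE^{-n}\Fil^nP_i\otimes_W\gs$. These are split pairs, and they are crystals for the constant connection. Put
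\[ (\mathcal N^*,\mathcal N)=(\mathcal P_0^*,\mathcal P_0)\oplus\bigoplus_j(V_{n_j}^*,V_{n_j}). \]
Since $e=1$, the horizontal element $E(v)^n$ has degree $n$ in $v$. So it lies in $V_n^*\cap E^nV_n$. Thus $\beta_j\mapsto(\beta_j,E(v)^{n_j})$, with the second entry in the $j$-th summand, defines a horizontal map of pairs.

The map $\mathcal P_1^*\to\mathcal N^*$ is a split injection, by its first component. So is $\mathcal P_1\to\mathcal N$, by its second component, because $\sigma(E(v)^n/E^n)=1$. The cokernels therefore form a pair $(L^*,L)$ of height $\le h$, in which $L$ is a crystal and $L^*$ is a regular crystal. By Theorem \ref{thm:shape} this pair occurs stably. It remains to compute $L_\dR$.

First, $\Fil^n\mathcal N^*\to\Fil^nL^*$ is surjective. Indeed, an element of $\Fil^nL^*$ has a lift in $\mathcal N^*$ and a lift in $E^n\mathcal N$. Their difference lies in $\mathcal P_1[1/E]\cap(\mathcal N^*+E^n\mathcal N)$. Over $R$ our map of pairs has a retraction, because $P_1[1/p]\to P_0[1/p]$ has a filtered one. As $(\mathcal P_1^*,\mathcal P_1)$ is split, the difference therefore lies in $\mathcal P_1^*+E^n\mathcal P_1$. So the two lifts can be made equal.

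Hence $L_\dR$ is the cokernel, with the quotient filtration, of
\[ P_1\to P_0\oplus\bigoplus_j(V_{n_j})_\dR. \]
Let $\xi_j\in\Fil^{n_j}(V_{n_j})_\dR$ be the class of $E^{n_j}b_{n_j}$. We have $E(v)=E+y\,\partial E$, so
\[ E(v)^n\equiv a^ny^n\equiv a^nn!\,E^nb_n\pmod{EV_n^*}. \]
The map is thus $\beta_j\mapsto(\beta_j,a^{n_j}n_j!\,\xi_j)$. By \eqref{eq:alpha}, the filtered automorphism $(x,x')\mapsto(x,x'-\sum_j\alpha_j(x)\xi_j)$ turns it into $\beta_j\mapsto(\beta_j,0)$. So $L_\dR\simeq\Lambda\oplus\bigoplus_j(V_{n_j})_\dR$, and the second summand is split.
\end{proof}

\subsection{Graded pieces}\label{subsec:weights}

\begin{proof}[Proof of Theorem \ref{thm:hodge}(3)]
Necessity follows from (1) and $\Fil^{h+1}\gm_\dR=0$. For sufficiency we may take direct sums. So it is enough to produce torsion $\ok/b$ in one degree $n\in[1,h-1]$ and none elsewhere, where $b\mid a^nn!$.

Let $F=U_{n-1}/E\simeq\ok[\Theta]/\prod_{i<n}(\Theta-ai)$, filtered as in \S\ref{subsec:conj}. Inside $F[1/p]$ we have
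\[ (\Theta-an)^{-1}F/F\simeq\ok/a^nn!. \]
Choose $F\subset H\subset(\Theta-an)^{-1}F$ with $H/F\simeq\ok/b$. Put $\Fil_iH=\Fil_iF$ for $i<n$, and $\Fil_iH=H$ for $i\ge n$. Then \eqref{eq:shrink} holds, and Theorem \ref{thm:conj} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
The operator $\Theta-an$ on $\Fil_{n-1}\gm_\HT$ has determinant $\prod_{r_i<n}a(r_i-n)$. By \eqref{eq:shrink}, $(\gr_n\gm_\HT)_\tor$ embeds in $(\Theta-an)^{-1}\Fil_{n-1}/\Fil_{n-1}$. This gives the bound on the length.

For existence, Tate twists and direct sums reduce us to $s=1$ and $r_1=0$. Let $U=U_{h-1}$, let $\rho$ be the substitution $v=\pi$, and put
\[ M=E^{-h}\{x\in U^*:\rho(x)\in E^hR\}. \]
This is a lattice, and $E\nabla\wh M\subset\wh M$ because $\rho$ is horizontal. The pair $(U^*,M)$ has height $\le h$. For $n\le h$ it has $\Fil^nU^*=\{x:\rho(x)\in E^nR\}$. So for $0\le n<h$, the map $x\mapsto E^{-n}\rho(x)\bmod E$ identifies $\Fil_nM_\HT$ with a fractional ideal $I_n\subset K$, compatibly with inclusions.

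We have $I_0=\ok$, since $\rho\equiv\sigma\pmod E$. If $x\in U_n$ lifts $X^{[n]}$, then $E^nx-y^n/n!\in(E,y)^{n+1}R[[y]]$. As $\rho(y)\equiv-E/a\pmod{E^2}$, this shows that $(a^nn!)^{-1}\in I_n$.

Apply Theorem \ref{thm:real} with $r=h$. The resulting lattice has the single weight $0$ below $h$, and no torsion in degrees $\ge h$. The bound on the length gives $anI_n\subset I_{n-1}$. Hence $I_n=(a^nn!)^{-1}\ok$, and $\gr_n\gm_\HT\simeq\ok/an$ for $1\le n<h$.
\end{proof}

\subsection{A further constraint in the ramified case}\label{subsec:ram}

\begin{prop}\label{prop:ram}
Suppose $e\ge2$ and $T$ is crystalline. If $x\in\gm_\dR$ and $\pi x\in\Fil^{n+1}\gm_\dR$, then $x\in\Fil^n\gm_\dR+\pi\gm_\dR$.
\end{prop}

\begin{proof}
For $\xi\in\gm^*$ write $\varepsilon(\xi)=\sum_i\xi_iE^ib_i$ with $\xi_i\in\gm^*$. Comparing coefficients of $X$ gives $\xi_1\equiv\nabla\xi\pmod E$. If $\xi\in E^{n+1}\gm$, then $E\xi_1\in E^{n+1}\gm$, because $E^{n+1}\gm$ is a crystal. So modulo $E$, the connection sends $\gm^*$ into $\gm_\dR$, and $\Fil^{n+1}\gm^*$ into $\Fil^n\gm_\dR$.

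Now take $\xi=u\tilde x+Ex'\in\Fil^{n+1}\gm^*$, where $\tilde x$ lifts $x$. Then $\nabla\xi\equiv x+\pi\nabla\tilde x+ax'\pmod E$, and $\pi\mid a$.
\end{proof}

\begin{remark}
Let $e\ge2$, $\star=\emptyset$ and $h=3$.
\begin{enumerate}
\item Filter $\Lambda=\ok$ by $\Fil^1=\ok$, $\Fil^2=\Fil^3=\pi\ok$ and $\Fil^4=0$. It satisfies the bounds of Theorem \ref{thm:hodge}(1). By Proposition \ref{prop:ram} with $n=2$, it does not occur stably. So Theorem \ref{thm:hodge}(2) needs the hypothesis on $K$.
\item Filter $H=\ok^2$ by $\Fil_0=\pi\ok\oplus0$, $\Fil_1=\Fil_2=\ok\oplus0$ and $\Fil_3=H$. With $\Theta=\diag(0,3a)$, it satisfies the conditions of Theorem \ref{thm:conj}. If $H$ itself were a conjugate filtration, then $\Fil^1\gm_\dR$ would be saturated of rank one, with $\Fil^2=\Fil^3=\pi\Fil^1$. This contradicts Proposition \ref{prop:ram}. So the split summand in Theorem \ref{thm:conj} is needed.
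\end{enumerate}
\end{remark}

\end{document}
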